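# The Gross–Pitaevskii hierarchy without the board game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of T. Chen and Pavlović on local existence, uniqueness and the Klainerman–Machedon spacetime bound for cubic and quintic Gross–Pitaevskii hierarchies. By the Leibniz rule, each iterated Duhamel operator is a sum of tensor products of operators with one output variable. This reduces the combinatorics to one scalar inequality. A supplement determines when the spacetime bound can be dropped from the uniqueness statement.

## 1. Introduction

### 1.1. Setting

Fix $d\ge1$, an even integer $p\ge2$, and $\mu=\pm1$. Let $H_k^\alpha$ be the space of kernels $\gamma(\mathbf x;\mathbf x')$ on $\mathbb R^{dk}\times\mathbb R^{dk}$ that are symmetric in $x_1,\dots,x_k$ and in $x_1',\dots,x_k'$, with norm
$$\|\gamma\|=\Big\|\prod_{j=1}^k\langle\nabla_{x_j}\rangle^\alpha\langle\nabla_{x_j'}\rangle^\alpha\gamma\Big\|_{L^2}.$$
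Let $\mathcal H^\alpha_\xi$ be the Banach space of sequences $\Gamma=(\gamma^{(k)})_{k\ge1}$ with norm $\sum_k\xi^k\|\gamma^{(k)}\|$. As in the proof in [CP1], positivity and trace conditions play no role.

The Gross–Pitaevskii hierarchy is
$$\gamma^{(k)}(t)=e^{it\Delta_\pm}\gamma_0^{(k)}-i\mu\int_0^te^{i(t-s)\Delta_\pm}B\gamma^{(k+p/2)}(s)\,ds,\qquad k\ge1. \tag{1}$$
Here $\Delta_\pm=\Delta_{\mathbf x}-\Delta_{\mathbf x'}$ and
$$B\gamma(\mathbf x;\mathbf x')=\sum_{j=1}^k\Big[\gamma(\mathbf x,x_j,\dots,x_j;\mathbf x',x_j,\dots,x_j)-\gamma(\mathbf x,x_j',\dots,x_j';\mathbf x',x_j',\dots,x_j')\Big].$$
We write $B\Gamma=(B\gamma^{(k+p/2)})_{k\ge1}$.

Each term of $B$ identifies $p+1$ variables. Let $B_N$ be the bounded operator obtained by first restricting the frequencies of those variables to the ball of radius $N$. A *solution* on an interval $I$ is a sequence $\gamma^{(k)}\in L^\infty(I;H_k^\alpha)$ such that

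- $B\gamma^{(k+p/2)}:=\lim_NB_N\gamma^{(k+p/2)}$ exists in $L^1_tL^2$ on each bounded set of frequencies, and
- (1) holds for all $t\in I$.

This weak notion includes the solutions of [CP1]; see Section 4. The Klainerman–Machedon condition is
$$B\Gamma\in L^1(I;\mathcal H_\xi^\alpha)\quad\text{for some }\xi>0. \tag{KM}$$
Throughout, we assume
$$\alpha>\tfrac12\ \text{ if } d=1,\qquad \alpha\ge\tfrac d2-\tfrac1p\ \text{ if } d\ge2. \tag{2}$$

### 1.2. Results

**Theorem 1.**

(a) *Let $0<\xi_2<\xi_1$. There are $T,C>0$, depending only on $d,p,\alpha,\xi_1,\xi_2$, such that every $\Gamma_0\in\mathcal H^\alpha_{\xi_1}$ is the initial value of a solution $\Gamma\in C([0,T];\mathcal H^\alpha_{\xi_2})$ with*
$$\|\Gamma\|_{L^\infty([0,T];\mathcal H^\alpha_{\xi_2})}+\|B\Gamma\|_{L^1([0,T];\mathcal H^\alpha_{\xi_2})}\le C\|\Gamma_0\|_{\mathcal H^\alpha_{\xi_1}}. \tag{3}$$

(b) *On any interval $[0,T_0]$, two solutions that satisfy* (KM) *and have the same initial value coincide.*

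This contains the main theorem of Chen and Pavlović [CP1, Theorem 2.1]. They take $p\in\{2,4\}$ and $\xi_2/\xi_1$ small. For $d\ge2$ they assume $\alpha>\frac d2-\frac1{2(p-1)}$, with equality allowed when $(d,p)=(3,2)$. All of these cases satisfy (2).

Their part (i) is existence and uniqueness under (KM). Their part (ii) says that a solution in $L^\infty_t\mathcal H^\alpha_{\xi_2}$ is unique if and only if (KM) holds, and that it then obeys the bound on $B\Gamma$ in (3). To deduce this, note that a solution satisfying (KM) is the only such solution by (b). It therefore equals the solution of (a) and obeys (3). Conversely, a solution that is unique in $L^\infty_t\mathcal H^\alpha_{\xi_2}$ equals the solution of (a), so it satisfies (KM).

As in the proof in [CP1], this deduction takes place on the interval of local existence, and the "if" direction means uniqueness among solutions satisfying (KM). One could also read (ii) as claiming uniqueness among *all* solutions in $L^\infty_t\mathcal H^\alpha_{\xi_2}$. That is not proved in [CP1], and Z. Chen [C, remark after Theorem 2.2] asks whether (KM) is needed. The next theorem settles this reading for the notion of solution above.

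**Theorem 2.** *Let $\alpha_*=\frac{pd}{2(p+1)}$ and $0<T_0<\infty$.*

(a) *If $\alpha>\alpha_*$, a solution in $L^\infty([0,T_0];\mathcal H^\alpha_\xi)$ is determined by its initial value. It satisfies $B\Gamma\in L^1([0,T_0];\mathcal H^\alpha_{\xi'})$ for every $0<\xi'<\xi$.*

(b) *If $\alpha\le\alpha_*$, there is a nonzero solution in $C([0,T_0];\mathcal H^\alpha_1)$ with zero initial value.*

Within the range of [CP1], case (b) occurs only for the cubic hierarchy with $d=2$, $\alpha\le\frac23$, or with $d=3$, $\alpha=1$. The stronger reading is false in those cases and true in all others. No positivity or trace-class bound is asserted in (b).

### 1.3. Previous work and what is new

Iterating (1) $m$ times produces about $m!$ terms. For $\alpha>d/2$ the operator $B$ is bounded, and the volume of the time simplex compensates for this number [CP2, CL]. For smaller $\alpha$ one has only an $L^2_t$ estimate, and termwise bounds do not suffice.

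Erdős, Schlein and Yau [ESY] controlled the number of terms with Feynman graphs. Klainerman and Machedon [KM] recast their argument as a "board game". One defines moves on the terms, proves that the moves preserve the integrals, reduces each term to an echelon form, merges the time domains, and counts the echelon forms. The quintic version is in [CP2].

The proof in [CP1] imports both board games, as well as the endpoint estimate of [KM]. The later proofs [CP3, C] also use the board game. The quantum de Finetti method [CHPS] simplifies unconditional uniqueness but retains the board game. Ammari, Liard and Rouffort [ALR] avoid it by using infinite-dimensional Liouville equations. These last two methods concern positive trace-class hierarchies with a de Finetti representation, so they do not cover general data in $\mathcal H_\xi^\alpha$. See [CHS, §1.1] for a recent account.

The new step here is Proposition 3, which replaces the board game by the Leibniz rule and a norm that is submultiplicative under tensor products. It involves no permutations, graphs or counting, and it is the same for all $d$ and $p$. Existence is then a geometric series, and uniqueness is the vanishing of its remainder. To my knowledge, this proof and Theorem 2 (for $\alpha\le d/2$) are new.

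The underlying algebra is classical. The hierarchy is a Carleman linearization, and the fact that a derivation exponentiates to a multiplicative map underlies the work of Kac [K] and McKean [M] on propagation of chaos. Our scalar inequality is a form of the generating-function equation for trees; compare the tree counting in [FKS].

The analytic input, Lemma 4, is a collapsing estimate of the type proved in [KM]. I claim no new method for it. Its proof condenses their argument and covers all cases, including the endpoints.

Sections 2–4 contain the entire proof of Theorem 1.

## 2. The product formula

All tensor products are Hilbert tensor products. Fix $T>0$ and an interval $J=[s,T]\subset[0,T]$. For a norm-continuous family $A(t)$, $t\in J$, of bounded operators between Hilbert spaces, put
$$[A]=\sup_{\|f\|=1}\Big(T\int_J\|A(t)f\|^2dt\Big)^{1/2}=\Big\|T\int_JA(t)^*A(t)\,dt\Big\|^{1/2}.$$
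The first expression gives $\int_J\|A(t)f\|\,dt\le[A]\|f\|$. The second gives
$$[A\otimes1]=[1\otimes A]=[A]. \tag{4}$$

Let $W(X)$ be the space of absolutely continuous functions $F:J\to X$, with norm $\|F\|_W=\|F(s)\|+\int_J\|F'\|$. Writing $F(t)=F(s)+\int_s^tF'$ and using Minkowski's inequality, we get
$$\sqrt T\,\|A(t)F(t)\|_{L^2(J)}\le[A]\,\|F\|_W. \tag{5}$$

Now let $V$ be a Hilbert space. Let $v(t):V^{\otimes(p+1)}\to V$ be norm-continuous on $[0,T]$, with $[v]\le\kappa$ for some $\kappa>0$. Define
$$A_n(t)=\sum_{j=1}^n1^{\otimes(j-1)}\otimes v(t)\otimes1^{\otimes(n-j)},\qquad KF(t)=\int_0^tA_n(\tau)F(\tau)\,d\tau.$$
On $[0,T]$, the operator $K$ maps $W(V^{\otimes(n+p)})$ to $W(V^{\otimes n})$ for each $n\ge1$.

**Proposition 3.** *Let $a>1$ and $c_a=2a^{p+1}/(a-1)$. For all $n\ge1$, $m\ge0$ and $F\in W(V^{\otimes(n+mp)})$,*
$$\|K^mF\|_W\le a^n(c_a\kappa)^m\|F\|_W. \tag{6}$$

*Proof.* Fix $s\in[0,T]$. On $J=[s,T]$ define operators $D_{n,m}(t):V^{\otimes(n+mp)}\to V^{\otimes n}$ by
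$$D_{n,0}=1,\qquad D_{n,m}(t)=\int_s^tA_n(\tau)D_{n+p,m-1}(\tau)\,d\tau.$$
Write $D_m=D_{1,m}$.

*Step 1: factorization.* We claim that
$$D_{n,m}=\sum_{m_1+\dots+m_n=m}D_{m_1}\otimes\dots\otimes D_{m_n}. \tag{7}$$
Call the right side $\Pi_{n,m}$, and induct on $m$ for all $n$ at once. The case $m=0$ is trivial.

For $m\ge1$, both sides vanish at $t=s$. We have $D_0'=0$, and the induction hypothesis gives $D_l'=v\,\Pi_{p+1,l-1}$ for $1\le l\le m$. So differentiating the $j$th factor in $\Pi_{n,m}$ produces
$$\big(1^{\otimes(j-1)}\otimes v\otimes1^{\otimes(n-j)}\big)\,\Pi_{n+p,m-1}.$$
Summing over $j$ gives $\Pi_{n,m}'=A_n\Pi_{n+p,m-1}=D_{n,m}'$. This proves (7).

*Step 2: a scalar inequality.* For a $C^1$ family of operators on $J$, put
$$\|D\|_*=\sup_J\|D(t)\|+[D'].$$
Since $D'\otimes E=(1\otimes E)(D'\otimes1)$, (4) gives $[D'\otimes E]\le[D']\sup\|E\|$. Likewise $[D\otimes E']\le[E']\sup\|D\|$. Hence
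$$\|D\otimes E\|_*\le\|D\|_*\|E\|_*. \tag{8}$$

Also $\|Df\|_W\le\|D\|_*\|f\|$ for each fixed vector $f$, so (5) gives $[vD]\le\kappa\|D\|_*$. Since $D_{m+1}(s)=0$ and $D_{m+1}'=vD_{p+1,m}$, it follows that
$$\|D_{m+1}\|_*\le2[D_{m+1}']\le2\kappa\|D_{p+1,m}\|_*. \tag{9}$$

Put $z=(c_a\kappa)^{-1}$ and $S_M=\sum_{m=0}^Mz^m\|D_m\|_*$. Then $S_0=1$, and (7)–(9) give
$$S_{M+1}\le1+2\kappa z\,S_M^{p+1}=1+(a-1)(S_M/a)^{p+1}.$$
By induction, $S_M\le a$ for all $M$. Using (7) and (8) once more,
$$z^m\|D_{n,m}\|_*\le S_m^n\le a^n. \tag{10}$$

*Step 3: superposition.* Write $D^s_{n,m}$ to show the dependence on $s$. Then
$$K^mF(t)=D^0_{n,m}(t)F(0)+\int_0^tD^s_{n,m}(t)F'(s)\,ds.$$
This is clear for $m=0$, and it follows for all $m$ by induction and Fubini's theorem.

For $m\ge1$ we have $D^s_{n,m}(s)=0$. So $t\mapsto\mathbf 1_{t\ge s}D^s_{n,m}(t)f$ belongs to $W$ on $[0,T]$, and by (10) its norm is at most $a^nz^{-m}\|f\|$. Integrating in $s$ proves (6). For $m=0$, (6) is trivial. ∎

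## 3. The collapsing estimate

For a function of $p+1$ variables in $\mathbb R^d$, let $Rf(x)=f(x,\dots,x)$.

**Lemma 4.** *Let $0<\beta\le\alpha$ and $\sigma_0,\dots,\sigma_p\in\{\pm1\}$. For $f\in L^2$ with compactly supported Fourier transform,*
$$\int_0^1\big\|R\,e^{it\sum_j\sigma_j\Delta_j}f\big\|_{H^\beta}^2\,dt\le C(d,p,\alpha,\beta)\,\|f\|^2_{H^\beta\otimes(H^\alpha)^{\otimes p}}.$$

Theorem 1 uses only the case $\beta=\alpha$.

*Proof.* Put
$$\Omega=\sum_{j=0}^p\sigma_j|q_j|^2,\qquad w=\langle q_0\rangle^{2\beta}\prod_{j=1}^p\langle q_j\rangle^{2\alpha}.$$
At frequency $u$, the function being estimated has Fourier transform $c\int e^{-it\Omega}\hat f\,dq$. Here $dq=dq_1\cdots dq_p$ and $q_0=u-q_1-\dots-q_p$.

By Cauchy–Schwarz, it suffices to bound $\int\langle u\rangle^{2\beta}w^{-1}dq$ uniformly in $u$. If we first apply Plancherel's theorem in $t$, it suffices instead to bound
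$$\int\delta(\tau-\Omega)\,\langle u\rangle^{2\beta}w^{-1}\,dq \tag{11}$$
uniformly for almost all $(\tau,u)$. As usual, $\delta(\tau-\Omega)\,dq$ denotes the level-set measure in the coarea formula.

Split the domain according to the order of the $|q_j|$. The weight $w$ can only decrease if the exponent $\beta$ is moved to the largest frequency. Since the signs are arbitrary, we may therefore assume $|q_0|\ge|q_1|\ge\dots\ge|q_p|$. Then $\langle u\rangle\lesssim\langle q_0\rangle$.

If $d=1$, then $\langle u\rangle^{2\beta}w^{-1}\lesssim\prod_{j\ge1}\langle q_j\rangle^{-2\alpha}$. This is integrable, and we are done.

Let $d\ge2$. Put
$$\varepsilon=\min(\beta,\tfrac12),\qquad\theta=\frac{1-\varepsilon}{p-1}\le\frac2p,\qquad\eta=q_0+q_1=u-q_2-\dots-q_p.$$
Using (2), then $|q_0|\gtrsim|\eta|+|q_1|$ and $|q_j|\le|q_1|$ for $j\ge2$, we obtain
$$\frac{\langle u\rangle^{2\beta}}w\lesssim\frac{\langle u\rangle^{2\varepsilon}}{\langle q_0\rangle^{2\varepsilon}}\prod_{j=1}^p\langle q_j\rangle^{\frac2p-d}\lesssim\langle u\rangle^{2\varepsilon}\,\frac{|q_1|^{1+\varepsilon-d}}{(|\eta|+|q_1|)^{2\varepsilon}}\prod_{j=2}^p\langle q_j\rangle^{\theta-d}. \tag{12}$$

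Fix $q_2,\dots,q_p$ with $\eta\ne0$, and let $d\nu=\delta(\tau-\Omega)\,dq_1$. We claim that
$$\nu(\{|q_1|\le r\})\lesssim r^{d-1}/|\eta|. \tag{13}$$
If $\sigma_0\ne\sigma_1$, then $\nu$ is surface measure on a hyperplane divided by $2|\eta|$, and (13) is clear.

If $\sigma_0=\sigma_1$, then $\nu$ is either zero or surface measure divided by $4\rho$ on a sphere with centre $\eta/2$ and some radius $\rho$. The ball then has measure
$$\lesssim\min(r,\rho)^{d-1}/\rho\le r^{d-1}/\max(r,\rho).$$
The sphere misses the ball unless $\max(r,\rho)\ge|\eta|/4$, so (13) follows.

Summing (13) over dyadic shells gives
$$\int\frac{|q_1|^{1+\varepsilon-d}}{(|\eta|+|q_1|)^{2\varepsilon}}\,d\nu\lesssim\frac1{|\eta|}\sum_{r\in2^{\mathbb Z}}\frac{r^\varepsilon}{(|\eta|+r)^{2\varepsilon}}\lesssim|\eta|^{-1-\varepsilon}.$$

To integrate in $q_2,\dots,q_p$, we use
$$\int_{\mathbb R^d}|y-q|^{-b}\langle q\rangle^{\theta-d}\,dq\lesssim\langle y\rangle^{\theta-b}\qquad(0<\theta<b<d).$$
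For $|y|\le1$ this integral is bounded. For $|y|\ge1$, replace $\langle q\rangle$ by $|q|$ and rescale.

Apply this inequality $p-1$ times, starting with $b=1+\varepsilon<d$. The final decay exponent is $1+\varepsilon-(p-1)\theta=2\varepsilon>0$, so every application is allowed. The resulting factor $\langle u\rangle^{-2\varepsilon}$ cancels the first factor in (12). Thus (11) is bounded. ∎

## 4. Proof of Theorem 1

**The hierarchy in tensor form.** Let $V=H_+\oplus H_-$, where $H_\pm$ are two copies of $H^\alpha(\mathbb R^d)$. Let $U(t)$ act on $H_\pm$ as $e^{\pm it\Delta}$. Let $P_N$ restrict each of $p+1$ frequencies to the ball of radius $N$.

Define $b_N:V^{\otimes(p+1)}\to V$ as follows. On the two alternating summands it is
$$\pm RP_N:\ H_\pm\otimes H_\mp\otimes\dots\otimes H_\pm\to H_\pm,$$
and on all other summands it is zero. Put
$$v_N(t)=-i\mu\,U(-t)\,b_N\,U(t)^{\otimes(p+1)}.$$
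This family is norm-continuous. For $T\le1$, Lemma 4 gives $[v_N]\le C_0\sqrt T$, with $C_0$ independent of $N$. Let $A_n^N$ and $K_N$ be the corresponding operators of Section 2.

List the variables of $\gamma^{(k)}$ in the order $x_1,x_1',x_2,x_2',\dots$. In this way
$$\gamma^{(k)}\in(H_+\otimes H_-)^{\otimes k}\subset V^{\otimes2k}.$$
By symmetry, the variables identified in each term of $B$ may be placed next to each other. For example, when $p=2$ and $k=1$,
$$B\gamma(x,x')=\gamma(x,x,x,x')-\gamma(x,x',x',x').$$
Hence the functions $g_{2k}(t)=e^{-it\Delta_\pm}\gamma^{(k)}(t)$ satisfy
$$A^N_{2k}(t)\,g_{2k+p}(t)=-i\mu\,e^{-it\Delta_\pm}B_N\gamma^{(k+p/2)}(t). \tag{14}$$
Since $B_N$ maps symmetric kernels to symmetric kernels, so does $K_N$.

**Removing the cutoff.** For $N'\ge N$ we have $v_{N'}-v_N=v_{N'}(1-P_N)$. If $F\in W(V^{\otimes(n+p)})$ and $P_N$ acts on any $p+1$ consecutive factors, then $(1-P_N)F\to0$ in $W$ by dominated convergence. By (4) and (5), $A_n^NF$ therefore converges in $L^2([0,T];V^{\otimes n})$.

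The limit is the continuous extension from band-limited $F$. In particular, our definition of $B\Gamma$ agrees with the definition by density used in [CP1].

It follows that $K_N$ converges strongly to an operator $K$. This operator preserves symmetric kernels and obeys (6) with $\kappa=C_0\sqrt T$. By (14), for symmetric kernels $g_{2k}\in W$, the hierarchy (1) is equivalent to
$$g_{2k}=\gamma_0^{(k)}+Kg_{2k+p}. \tag{15}$$
For such a solution,
$$\|g_{2k}\|_W=\|\gamma_0^{(k)}\|+\|B\gamma^{(k+p/2)}\|_{L^1([0,T];H_k^\alpha)}. \tag{16}$$

**Existence.** Choose $a>1$ with $a^2\xi_2<\xi_1$. Then choose $T\le1$ with $c_aC_0\sqrt T\le\frac12\xi_1^{p/2}$. Regard the data as constant functions of time, and set
$$g_{2k}=\sum_{m\ge0}K^m\gamma_0^{(k+mp/2)}.$$
By (6), the $m$th term has $W$-norm at most $2^{-m}(a^2/\xi_1)^k\|\Gamma_0\|_{\mathcal H^\alpha_{\xi_1}}$. So the series converges and solves (15). Moreover,
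$$\sum_k\xi_2^k\|g_{2k}\|_W\le2\|\Gamma_0\|_{\mathcal H^\alpha_{\xi_1}}\sum_k(a^2\xi_2/\xi_1)^k.$$
Together with (16), this gives continuity in $\mathcal H^\alpha_{\xi_2}$ and the bound (3).

**Uniqueness.** The difference of two solutions as in (b) has zero initial value and satisfies (KM) for some $\xi$. By (1), its components $g_{2k}$ belong to $W$, with $\|g_{2k}\|_W\le C\xi^{-k}$.

Choose $T\le\min(1,T_0)$ with $c_2C_0\sqrt T\le\frac12\xi^{p/2}$. On $[0,T]$, iterating (15) and using (6) with $a=2$ gives
$$\|g_{2k}\|_W=\|K^mg_{2k+mp}\|_W\le C(4/\xi)^k\,2^{-m}\longrightarrow0\qquad(m\to\infty).$$
The time step does not depend on the starting time, so finitely many steps cover $[0,T_0]$. ∎

## 5. Supplement: proof of Theorem 2

### Part (a)

Choose $0<\beta\le\alpha$ with $(p+1)\alpha-\beta>pd/2$. Then $R:(H^\alpha)^{\otimes(p+1)}\to H^\beta$ is bounded, by Cauchy–Schwarz as in Lemma 4. Indeed, where $q_0$ is the largest frequency,
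$$\langle u\rangle^{2\beta}\prod_{j=0}^p\langle q_j\rangle^{-2\alpha}\lesssim\prod_{j=1}^p\langle q_j\rangle^{-2\alpha-2(\alpha-\beta)/p},$$
and the right side is integrable.

Thus each term of $B$ loses regularity in only one variable. We track that variable by applying Proposition 3 to a larger space.

Let $\widetilde V$ be defined like $V$, with $\beta$ in place of $\alpha$, and let $\mathbf V=V\oplus\widetilde V$. Let $X_n\subset\mathbf V^{\otimes n}$ be the sum of the $n$ summands with exactly one factor $\widetilde V$. Let $\Sigma:X_n\to\widetilde V^{\otimes n}$ add up these $n$ components.

Define $\mathbf v_N(t):\mathbf V^{\otimes(p+1)}\to\mathbf V$ as follows:

- on $V^{\otimes(p+1)}$ it is $v_N(t)$, with values in $V$;
- on each summand of $X_{p+1}$ it is given by the same formula, with values in $\widetilde V$;
- on the remaining summands it is zero.

Lemma 4 gives $[\mathbf v_N]\lesssim\sqrt T$. As in Section 4, the corresponding operators $\mathbf K_N$ converge strongly to an operator $\mathbf K$ that obeys (6) with $\kappa\lesssim\sqrt T$. They map $W(X_{n+p})$ to $W(X_n)$, and on these spaces $\Sigma\mathbf K_N=K_N\Sigma$.

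Let $\Gamma\in L^\infty_t\mathcal H^\alpha_\xi$ be a solution with zero initial value, and let $n$ be even. By the bound on $R$, the $j$th term of $A_n^N(t)g_{n+p}(t)$ converges boundedly in the $j$th summand of $X_n$. Integrating these terms in time gives
$$g_n=\Sigma G_n,\qquad\|G_n\|_{W(X_n)}\le Cn\,\xi^{-n/2}.$$

Whenever $g_{n+p}=\Sigma F$ with $F\in W(X_{n+p})$, equations (1) and (14) give
$$g_n=\lim_NK_N\Sigma F=\Sigma\mathbf KF.$$
By induction, $g_n=\Sigma\mathbf K^mG_{n+mp}$ for all $m$. By (6), this tends to zero as $m\to\infty$, provided $T$ is small in terms of $\xi$. Repeating in time proves uniqueness.

Finally, let $\Gamma$ be any solution in $L^\infty_t\mathcal H^\alpha_\xi$. By (1), it is continuous in time on bounded sets of frequencies. Fatou's lemma then gives $\Gamma(t)\in\mathcal H^\alpha_\xi$ for every $t$. Apply Theorem 1(a) from time $t$, with $(\xi_1,\xi_2)=(\xi,\xi')$. By uniqueness, the resulting solution is $\Gamma$. Finitely many such intervals cover $[0,T_0]$, so $B\Gamma\in L^1([0,T_0];\mathcal H^\alpha_{\xi'})$. ∎

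### Part (b)

We push the error to ever higher frequencies, following Christ's idea for weak solutions of NLS [Ch].

Let $\mathcal D$ consist of the finite sequences of symmetric kernels whose Fourier transforms are smooth in time and frequency, compactly supported in frequency, and zero near $t=0$. The operator $L=i\partial_t+\Delta_\pm-\mu B$ maps $\mathcal D$ to itself. Call a sequence *$\Lambda$-high* if its Fourier transforms vanish wherever all frequencies have length less than $\Lambda$.

**Claim.** *Let $F\in\mathcal D$, and let $\Lambda\ge1$ exceed the lengths of all frequencies occurring in $F$. There is $E\in\mathcal D$, arbitrarily small in $C_t\mathcal H_1^\alpha$, such that:*

1. *$E^{(1)}=0$;*
2. *$E$ and $BE-F$ are $\Lambda$-high;*
3. *if $F$ is $\Lambda'$-high with $\Lambda'\le\Lambda$, then so is every $B_NE$.*

*Proof.* Let $\mathcal C$ be the set of $q=(q_1,\dots,q_p)$ for which $|q_1|,\dots,|q_p|$ and $|q_1+\dots+q_p|$ all exceed $2\Lambda$. It contains all sufficiently large points of an open cone. Since $\lambda:=2\alpha(p+1)\le pd$, we have $\int_{\mathcal C}|q|^{-\lambda}dq=\infty$.

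Choose $\chi\in C_c^\infty(\mathcal C)$ with $0\le\chi\le1$ and with $Z=\int\chi|q|^{-\lambda}dq$ large. Then $\rho=Z^{-1}\chi|q|^{-\lambda}$ satisfies
$$\int\rho\,dq=1,\qquad\int\rho^2|q|^\lambda\,dq\le Z^{-1}.$$

In the alternating order of Section 4, replace the first variable of $F^{(k)}$ by $p+1$ variables:
$$\hat h(t,q_0,\dots,q_p,\mathbf r)=\rho(q_1,\dots,q_p)\,\hat F^{(k)}(t,q_0+\dots+q_p,\mathbf r).$$
On the support of $\hat h$, exactly the frequencies $q_0,\dots,q_p$ exceed $\Lambda$ in length, and each is $O(|q|)$. Hence $\sup_t\|h\|^2\le C_FZ^{-1}$.

Let $h_{\rm sym}$ be the symmetrization of $h$. A term of $B_Nh_{\rm sym}$ that leaves one of the high-frequency variables untouched is $\Lambda$-high. Every other term identifies exactly those $p+1$ variables, so its Fourier support lies in that of $F^{(k)}$.

Terms of the second kind do occur, and for large $N$ each is a positive multiple of $F^{(k)}$. The sign is positive because $p/2+1$ of the identified variables are unprimed. So we may take $E^{(k+p/2)}$ to be a multiple of $h_{\rm sym}$, with a factor depending only on $k,p,d$. We set the remaining components of $E$ equal to zero. ∎

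Start with any $\Gamma_1\in\mathcal D$ whose first component is nonzero. Given $\Gamma_l$, apply the claim to $F_l=L\Gamma_l$, choosing thresholds $\Lambda_l\uparrow\infty$ and corrections $E_l$ of norm at most $2^{-l}$. Put $\Gamma_{l+1}=\Gamma_l+\mu E_l$. Then
$$F_{l+1}=(F_l-BE_l)+\mu(i\partial_t+\Delta_\pm)E_l$$
is $\Lambda_l$-high.

The sequence $\Gamma_l$ converges in $C([0,T_0];\mathcal H_1^\alpha)$. Its limit $\Gamma$ vanishes at $t=0$ and has the same first component as $\Gamma_1$.

For $j>l$, both $E_j$ and every $B_NE_j$ are $\Lambda_l$-high. So on the set where all frequencies have length less than $\Lambda_l$, we have
$$\Gamma=\Gamma_{l+1},\qquad B_N\Gamma=B\Gamma_{l+1}\ \text{ for large }N,\qquad L\Gamma_{l+1}=0.$$
Since $l$ is arbitrary, $\Gamma$ is a solution. ∎
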